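\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\veps}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\CH}{\mathcal C(\mathcal H)}
\newcommand{\mm}{\mathbf m}
\newcommand{\hh}{\mathbf h}
\newcommand{\GG}{\mathbf G}
\allowdisplaybreaks

\begin{document}

\title[Universality of the space of composition operators]
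{Topological universality of the space of composition operators on the Hardy space of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed subset of a Euclidean space is a retract of an open and closed subset of the space of composition operators on the Hardy space of Dirichlet series. It can be realized by operators of any prescribed positive characteristic whose mutual differences are compact. Hence two composition operators with the same characteristic and with compact difference may lie in different components, so that both implications in the Shapiro--Sundberg conjecture fail for Dirichlet series. It also follows that components need not be arcwise connected.
\end{abstract}
\maketitle

\section{Introduction}

Given a Banach space $H$ of analytic functions, let $\mathcal C(H)$ be the set of bounded composition operators $C_\varphi f=f\circ\varphi$ on $H$, with the topology of the operator norm. One would like to understand the connected components of this metric space, and how they are related to the compactness of differences of composition operators.

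For the Hardy space $H^2(\DD)$ of the unit disk, these questions go back to Berkson \cite{ber}, MacCluer \cite{ma}, and Shapiro and Sundberg \cite{ss}. The last two authors conjectured that two composition operators lie in the same component exactly when their difference is compact. Bourdon \cite{bou} and Moorhouse and Toews \cite{mt} found operators in a common component whose difference is not compact. Gallardo-Guti\'errez, Gonz\'alez, Nieminen and Saksman \cite{ggns} showed that this happens even in the component of the compact operators. All these examples concern the same half of the conjecture. The other half, that a compact difference forces a common component, is true on $H^\infty(\DD)$ \cite{moz}. Compact differences on $H^2(\DD)$ have by now been characterized, see \cite{ccky,cckp,ls}.

We work on the Hardy space of Dirichlet series of Hedenmalm, Lindqvist and Seip \cite{hls},
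\[
\mathcal H=\Big\{f(s)=\sum_{n\geq1}a_nn^{-s}:\ \|f\|^2=\sum_{n\geq1}|a_n|^2<\infty\Big\}.
\]
Put $\CC_\theta=\{\Re s>\theta\}$ and $\CC_+=\CC_0$. By \cite{gh,qs}, the symbols of the bounded composition operators on $\mathcal H$ form the following class.

\medskip\noindent\textbf{Definition.}
A map $\varphi(s)=c_0s+\psi(s)$ is in the \textbf{Gordon--Hedenmalm class} $\mathcal G$ if $c_0$ is a nonnegative integer, $\psi$ is a Dirichlet series converging uniformly on each $\CC_\veps$ with $\veps>0$, and on $\CC_+$ one has $\Re\psi>1/2$ when $c_0=0$ and $\Re\psi\geq0$ when $c_0\geq1$. The integer $c_0$ is the \textbf{characteristic} of $\varphi$.
\medskip

The topology of $\CH$ was studied by Bayart, Wang and Yao \cite{bwy}. They proved that the characteristic is locally constant, so the Shapiro--Sundberg conjecture has to be read within one characteristic. They also showed that, as on the disk, a common component does not force a compact difference. In the other direction their results are all positive. The compact operators of a given characteristic form an arcwise connected set, and each of their sufficient conditions for a compact difference also produces an arc between the two operators. It is then natural to ask whether operators with the same characteristic and compact difference always share a component, whether components are arcwise connected, and more generally what a component can look like.

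We answer the first two questions in the negative, in every positive characteristic, by means of a universality theorem (Theorem \ref{thm:main}). \emph{Every closed subset of $\RR^m$ is homeomorphic to a retract of an open and closed subset of $\CH$, and this retract may be chosen to consist of operators with pairwise compact differences.} Thus a single class modulo the compact operators may meet continuum many components, a component may contain continuum many arc components, and $\CH$ has nontrivial homotopy groups in all dimensions. The proof uses several primes in an essential way. It does not apply to characteristic zero or to $H^2(\DD)$.

There are three ingredients. First, it is known that boundary data at points of finite angular derivative are constant on components \cite{ma,km,bwy}. We spread such data along an analytic variety of the polydisc. On an open and closed set of operators, this fixes the lowest homogeneous part of the symbol up to finitely many analytic coefficients. Second, these coefficients have boundary values, which define the retraction, and the lowest homogeneous part controls the whole symbol wherever it is almost unimodular. Third, we insert multivalent maps with $L$ branches, each of Carleson mass about $1/L$. A change of parameter moves these branches at $L$ different scales, which costs little in norm. At prescribed forbidden parameters, however, all the branches meet, and this produces a jump of fixed size. Symbols with many contact points were used for other purposes in \cite{ns,ls}.

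The symbols are built in Section \ref{sec:symbols}. Section \ref{sec:upper} contains the upper estimates and Section \ref{sec:lower} the lower estimates.

\medskip
We write $A\lesssim B$ if $A\leq CB$ with $C$ independent of the variables under consideration, and $A\approx B$ if $A\lesssim B\lesssim A$. The Lebesgue measure of $E\subseteq\RR$ is $|E|$, tori carry their normalized Haar measure, and $\HH$ is the upper half-plane. An integer $c_0\geq1$ is fixed throughout, and constants may depend on it.

\section{Preliminaries}

\subsection{Bohr lifts}
Let $(p_0,\dots,p_4)=(2,3,5,7,11)$. Points of $\CC^5$ are written $\xi=(\xi_0,\dots,\xi_4)=(w,z)$, with $z=(z_1,\dots,z_4)$. Let $\varphi=c_0s+\psi\in\mathcal G$. In $\psi$, discard the terms which involve a prime larger than $11$, and replace $p_j^{-s}$ by $\xi_j$. The result is a holomorphic function $\Psi$ on $\DD^5$ with $\Re\Psi\geq0$ \cite[Section 3.3]{bwy}. We set
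\[
F=\frac{\Psi-1}{\Psi+1},\qquad \Phi=\big(\xi_j^{c_0}p_j^{-\Psi(\xi)}\big)_{0\leq j\leq4},
\]
so that $|F|\leq1$. For a second symbol $\tilde\varphi$ we write $\tilde\Psi,\tilde F,\tilde\Phi$. Conversely, every holomorphic $F:\DD^5\to\DD$ defines a symbol of characteristic $c_0$ which involves only these five primes.

The Dirichlet series of $\mathcal H$ in these primes form a copy of $H^2(\DD^5)$, and the compression of $C_\varphi$ to this subspace is $C_\Phi$. Hence
\begin{equation}\label{eq:compress}
\|C_\Phi-C_{\tilde\Phi}\|\leq\|C_\varphi-C_{\tilde\varphi}\|.
\end{equation}
We shall also use that the operators of characteristic $c_0$ form an open and closed subset of $\CH$ \cite[Theorem 3.1]{bwy}.

\subsection{Vertical limits and Carleson measures}
Identify $\TT^\infty$ with the completely multiplicative unimodular functions $\chi$, and put $f_\chi(s)=\sum a_n\chi(n)n^{-s}$. For $x\in\RR$, let $\chi_x(p)=\chi(p)p^{ix}$. Sets and functions on $\TT^5$ are also regarded as sets and functions on $\TT^\infty$. For a Borel set $E\subseteq\TT^5$, a Borel function $\Psi:E\to\CC_+$ and a Dirichlet polynomial $f$, define
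\begin{align*}
T_{\Psi,E}f(\chi)&=\mathbf 1_E(\chi)\,f_{\chi^{c_0}}(\Psi(\chi)),\\
\mathcal M_\Psi(E)&=\sup_{\chi\in\TT^5,\ \ell>0}\ \frac1\ell\,\big|\{x\in\RR:\ \chi_x\in E,\ |\Psi(\chi_x)-ic_0x|<\ell\}\big|.
\end{align*}

\begin{lemma}\label{lem:carleson}
We have $\|T_{\Psi,E}f\|^2_{L^2(\TT^\infty)}\lesssim\mathcal M_\Psi(E)\|f\|^2$.
\end{lemma}
\begin{proof}
Write $T=T_{\Psi,E}$. If $\chi_x\in E$, then $Tf(\chi_x)=f_{\chi^{c_0}}(\Psi(\chi_x)-ic_0x)$. The image of $\mathbf 1_E(\chi_x)dx$ under $x\mapsto\Psi(\chi_x)-ic_0x$ is a Carleson measure on $\CC_+$ with constant $\mathcal M_\Psi(E)$, since a vertical translation amounts to a change of $\chi$. For $a>0$, Carleson's theorem applied to $f_{\chi^{c_0}}(s)/(a+s)$ gives
\[
\int_\RR\frac{a\,|Tf(\chi_x)|^2\,dx}{|a+\Psi(\chi_x)-ic_0x|^2}\lesssim\mathcal M_\Psi(E)\int_\RR|f_{\chi^{c_0}}(it)|^2\frac{a\,dt}{a^2+t^2}.
\]
Integrate in $\chi$ and use the invariance of Haar measure. The right side becomes $\pi\mathcal M_\Psi(E)\|f\|^2$, and the left side becomes the integral of $|Tf|^2\pi a/(c_0(a+\Re\Psi))$. Now let $a\to\infty$.
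\end{proof}

Put $\Omega=\{(w,z)\in\TT^5:\ w\neq\pm1\}$.

\begin{lemma}\label{lem:criterion}
Let $t\mapsto F_t$ be a continuous map from a metric space into the polydisc algebra $A(\DD^5)$, with $|F_t|<1$ on $\Omega$, and let $\varphi_t$ be the associated symbols. Suppose that for each $\veps>0$ there are a Borel set $E\subseteq\Omega$ and a compact set $\Gamma\subseteq\Omega$ such that, for all $t,t'$, one has $\mathcal M_{\Psi_t}(E)\leq\veps$ and
\begin{equation}\label{eq:good}
|F_t-F_{t'}|\leq\veps(1-|F_t|)
\end{equation}
on $\Omega\setminus(E\cup\Gamma)$. Then $t\mapsto C_{\varphi_t}$ is continuous, and every $C_{\varphi_t}-C_{\varphi_{t'}}$ is compact.
\end{lemma}
\begin{proof}
The boundary function of $C_{\varphi_t}f$ on $\TT^\infty$ is $T_{\Psi_t,\Omega}f$. For $\chi\in\TT^5$, the function $\Re\big(\ell+c_0s+\Psi_t((\chi_jp_j^{-s})_j)\big)^{-1}$ is positive and harmonic on $\CC_+$, and it is at most $1/\Re s$. Its integral on the imaginary axis is therefore at most $\pi$. It is at least $1/(4\ell)$ at $s=-ix$ when $|\Psi_t(\chi_x)-ic_0x|<\ell$. Thus $\mathcal M_{\Psi_t}(\Omega)\leq4\pi$. It follows that $\mathcal M_\Psi(E')\leq8\pi$, hence $\|T_{\Psi,E'}\|\lesssim1$, whenever $|\Psi-\Psi_t|\leq\frac12\Re\Psi_t$ on $E'\subseteq\Omega$. This has two consequences.

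First, suppose that \eqref{eq:good} holds on $E'$, with $\veps<1/8$. Then $|\Psi_t-\Psi_{t'}|\leq4\veps\Re\Psi_t$ on $E'$. The Schwarz lemma, applied to $\lambda\mapsto T_{\Psi_t+\lambda(\Psi_{t'}-\Psi_t),E'}f$ on $|\lambda|<1/(8\veps)$, yields $\|T_{\Psi_t,E'}-T_{\Psi_{t'},E'}\|\lesssim\veps$.

Second, $\Re\Psi_t\geq2\sigma$ on $\Gamma$ for some $\sigma>0$. Then $T_{\Psi_t,\Gamma}$ is compact, being the product of $T_{\Psi_t-\sigma,\Gamma}$ and the compact operator $f\mapsto f(\cdot+\sigma)$.

With Lemma \ref{lem:carleson} on $E\setminus\Gamma$, these facts bound the essential norm of $C_{\varphi_t}-C_{\varphi_{t'}}$ by $O(\sqrt\veps)$. If $t'$ is close to $t$, then \eqref{eq:good} also holds on $\Gamma$, and the norm itself is $O(\sqrt\veps)$.
\end{proof}

\subsection{Reproducing kernels}
The next lemma is a quantitative form of the kernel argument of \cite{ma,bwy}.

\begin{lemma}\label{lem:kernel}
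For each $C\geq1$ there is $\veps>0$ with the following property. Let $\varphi,\tilde\varphi$ have characteristic $c_0$ and $\|C_\varphi-C_{\tilde\varphi}\|\leq\veps$. If $0<\sigma\leq1-|\xi_j|\leq C\sigma\leq1/2$ for all $j$ and $\Re\Psi(\xi)\leq C\sigma$, then
\[
\big|p_j^{-\Psi(\xi)}-p_j^{-\tilde\Psi(\xi)}\big|\lesssim_C\sigma,\qquad 0\leq j\leq4.
\]
\end{lemma}
\begin{proof}
Let $a=\Phi(\xi)$ and $f(y)=\prod_j(1-|a_j|^2)/(1-\overline{a_j}y_j)$. Then $f(a)=1$ and $\|f\|\lesssim_C\sigma^{5/2}$. Evaluation at $\xi$ has norm at most $\sigma^{-5/2}$, so \eqref{eq:compress} gives $|f(\tilde\Phi(\xi))|\geq1/2$ for small $\veps$. Each factor of $f$ is bounded by $2$, so each of them has modulus at least $1/32$ at $\tilde\Phi(\xi)$. Hence $|\tilde\Phi_j(\xi)-a_j|\lesssim_C\sigma$, and we divide by $\xi_j^{c_0}$.
\end{proof}

\subsection{Two facts in one variable}

\begin{lemma}\label{lem:weak}
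Let $g$ be holomorphic on $\DD$, with $|g|\leq1$ and $g(\lambda)=a\lambda^N+O(\lambda^{N+1})$. For $0<r<1$ and $y>0$, the set of $\lambda\in\TT$ such that $|g(r\lambda)-a(r\lambda)^N|>y$ has measure $O((1-|a|)/y)$.
\end{lemma}
\begin{proof}
We may assume $a\geq0$. The function $1-g(\lambda)/\lambda^N$ has nonnegative real part and equals $1-a$ at $0$. Apply Kolmogorov's weak type inequality for conjugate functions.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $a$ be continuous on $\{\zeta\in\overline\HH:|\zeta|<r\}$, holomorphic inside, and smooth on $(-r,r)\setminus\{0\}$. There is a continuous function $a^\sharp$ on $\overline\HH$, holomorphic on $\HH$ and near $\infty$, and real for large real $\zeta$, such that $a^\sharp(\infty)=0$ and $a^\sharp-a=O(|\zeta|^3)$ at $0$.
\end{lemma}
\begin{proof}
Let $v$ be the product of $\Im a$ with a smooth cutoff on $(-r,r)$ which equals $1$ near $0$, and let $a_1(\zeta)=\pi^{-1}\int v(y)(y-\zeta)^{-1}dy$. By reflection, $a_1-a$ is holomorphic near $0$, with real Taylor coefficients. To cancel the first three of them, add to $v$ a real smooth function supported in $[1,2]$ with suitable integrals against $y^{-1}$, $y^{-2}$ and $y^{-3}$.
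\end{proof}

\section{Connected components and retracts}

Here is the main result.

\begin{theorem}\label{thm:main}
Let $c_0\geq1$ and let $X$ be a nonempty closed subset of $\RR^m$. There exist symbols $(\varphi_t)_{t\in X}$ in $\mathcal G$ of characteristic $c_0$, an open and closed set $\mathcal V\subseteq\CH$ and a continuous map $\mathcal R:\mathcal V\to X$ such that:
\begin{enumerate}[(i)]
\item $t\mapsto C_{\varphi_t}$ maps $X$ continuously into $\mathcal V$, and $\mathcal R(C_{\varphi_t})=t$;
\item $C_{\varphi_t}-C_{\varphi_{t'}}$ is compact for all $t,t'\in X$.
\end{enumerate}
\end{theorem}

Before proving it, we draw some consequences.

\begin{corollary}\label{cor:components}
In Theorem \ref{thm:main}, $C_{\varphi_t}$ and $C_{\varphi_{t'}}$ lie in the same component (respectively, arc component) of $\CH$ if and only if $t$ and $t'$ lie in the same component (respectively, arc component) of $X$. Moreover, $\pi_k(X,t)$ embeds in $\pi_k(\CH,C_{\varphi_t})$ for all $k\geq1$.
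\end{corollary}
\begin{proof}
A connected subset of $\CH$ which meets $\mathcal V$ is contained in $\mathcal V$. So $\mathcal R$ may be applied to any connected set, path or homotopy through $C_{\varphi_t}$, and the claims follow from (i).
\end{proof}

Taking for $X$ the Cantor set, we disprove the remaining half of the Shapiro--Sundberg conjecture on $\mathcal H$.

\begin{corollary}
For each $c_0\geq1$, there are continuum many composition operators of characteristic $c_0$ which have pairwise compact differences and lie in pairwise distinct components of $\CH$.
\end{corollary}

\begin{example}
Let $X$ be the closure of the graph of $\sin(1/x)$ over $(0,1]$. We obtain a component of $\CH$ which is not arcwise connected, and an arc component which is not closed. A solenoid in $\RR^3$ gives a component with continuum many arc components.
\end{example}

\begin{example}
Spheres give components with $\pi_k\neq0$ for any prescribed $k$. Finite complexes show that every finitely presented group embeds in the fundamental group of some arc component.
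\end{example}

\section{Construction of the symbols}\label{sec:symbols}

Fix $n\geq\max(m,2)$. Let $\mathcal F$ be the space of real homogeneous polynomials of degree $2n$ in two variables $\theta=(\alpha,\beta)$. We norm it by the supremum on the unit sphere of $\CC^2$. Our symbols will be indexed by a copy of $X$ in $\mathcal F$.

\subsection{Some trigonometric polynomials}
Real angles are taken in $[-\pi,\pi]$. Let $T$ be the odd polynomial with $T(1)=1$ whose derivative is proportional to $x^2(1-x^2)^n$. Choose $l>n$ such that $(1-x^2)^l\leq1-T(x)$ on $[0,1]$. For $a\in(0,1/4)$, set
\[
B_0=\big(1-a(2-\cos\alpha-\cos\beta)\big)\cos^{2l}\beta,\qquad B_1=T(\sin\beta),\qquad B=B_0+B_1.
\]
Near $\theta=0$ we have $1-B_0\approx|\theta|^2$ and $B_1=O(|\theta|^3)$. Furthermore,
\begin{gather}
\Delta:=1-B_0-|B_1|\gtrsim|\theta|^2\cos^{2n+2}\beta,\label{eq:Delta}\\
B\big((0,\pm\pi/2)+\vartheta\big)=\pm1+O(|\vartheta|^{2n+2}).\label{eq:calib}
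\end{gather}
Let $M>2l$ be a multiple of $4$. Let $\mathcal P$ be the space of complex trigonometric polynomials of degree at most $n$ in $\alpha$ and at most $nM$ in $\beta$. It contains $B_0$ and $B_1$. Modulo $2\pi$, the set
\[
Z=\{(\pi j,\pi j/M):\ j\in\mathbb Z\}
\]
has $2M$ points, including $0$ and $(0,\pm\pi/2)$. At each of them, $B$ is either $\pm1$ or a nonconstant affine function of $a$. We fix $a$ so that $B$ has no zero on $Z$.

Put
\[
\hh(\theta)=(h_1,h_2)=\Big(2\sin\frac\alpha2\cos\frac{M\beta}2,\ \frac2M\cos\frac\alpha2\sin\frac{M\beta}2\Big).
\]
Then $\hh(\theta)=\theta+O(|\theta|^3)$, and $|\hh|\approx\dist(\cdot,Z)$ at real points. For $Q\in\mathcal F$, the function $Q\circ\hh$ belongs to $\mathcal P$ and vanishes to order $2n$ on $Z$. Let $U$ be a positive multiple of $(h_1^2+h_2^2)^n$ with $U\leq1$.

The forms divisible by $\beta^{n+1}$ make up a subspace $\mathcal F_0\subseteq\mathcal F$ of dimension $n$. Since $|h_2|\lesssim|\beta\cos\beta|$, \eqref{eq:Delta} gives $|Q\circ\hh|^2\leq\Delta/4$ for small $Q\in\mathcal F_0$, and then
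\begin{equation}\label{eq:PQ}
|B+iQ\circ\hh|^2\leq1-\tfrac34\Delta.
\end{equation}
Now $\RR^m$ is homeomorphic to a small open ball in a subspace of $\mathcal F_0$. \emph{From now on we may therefore assume that $X\subseteq\mathcal F_0$ has diameter at most $1$, that $\overline X\setminus X$ is compact, and that \eqref{eq:PQ} holds for all $Q\in X$.}

\subsection{Flat polynomials}
For $\lambda\in\CC$, let $\lambda\cdot z=(\lambda^Mz_1,\lambda^Mz_2,\lambda z_3,\lambda z_4)$. A polynomial $p$ has \textbf{weight} $j$ if $p(\lambda\cdot z)=\lambda^jp(z)$. The monomial
\[
\mm(z)=(z_1z_2)^n(z_3z_4)^{nM}\quad\text{has weight}\quad N=4nM.
\]
To $z$ we attach $\theta=(\alpha,\beta)$ and $\mu$ by
\[
e^{i\alpha}=z_1/z_2,\qquad e^{i\beta}=z_3/z_4,\qquad\mu=z_2/z_4^M.
\]
These quantities are unchanged when $z$ is replaced by $\lambda\cdot z$. A polynomial of weight $j$ equals $z_4^j\,p(\mu e^{i\alpha},\mu,e^{i\beta},1)$. We call it \textbf{flat} on a set $Z'\subseteq\CC^2$ if, for every $\mu$, the derivatives in $\theta$ of order less than $2n$ of the last factor vanish on $Z'$. Let $\mathcal J$ be the space of functions $H(\theta,\mu)$ such that $\mm H$ is a polynomial of weight $N$ which is flat on $Z$.

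Note that $\mm\mathcal P$ consists of polynomials of weight $N$. Note also that a complex translation of $\theta$ only multiplies $z_1$ and $z_3$ by nonzero constants.

\begin{lemma}\label{lem:flat}
\begin{enumerate}[(i)]
\item A polynomial of weight $j<N$ which is flat on a translate of $Z$ is zero.
\item Every $H\in\mathcal J$ has period $\pi/2$ in $\beta$.
\item The map which sends an element of $\mathcal P$ to its jets of order $2n-1$ at the points of $Z$ is onto.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $S_1=z_1-z_2$, $C_1=z_1+z_2$, $S_2=z_3^M-z_4^M$ and $C_2=z_3^M+z_4^M$. The set $Z$ corresponds to $\{S_1=S_2=0\}\cup\{C_1=C_2=0\}$. Let $p=\sum S_1^aC_1^bq_{ab}(z_3,z_4)$ have weight $j$ and be flat on $Z$. The terms with a given value of $a+b$ carry the factor $\mu^{a+b}$, so their sum is flat as well. Using $S_1/C_1$ or $C_1/S_1$ as a local coordinate in place of $\alpha$, we see that $q_{ab}$ is divisible by $S_2^{(2n-a)_+}C_2^{(2n-b)_+}$. If $q_{ab}\neq0$, this gives
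\[
j\geq M\big(\max(a,2n)+\max(b,2n)\big)\geq N,
\]
which proves (i). If $j=N$, then $p$ is a combination of the products $S_1^aS_2^{2n-a}C_1^bC_2^{2n-b}$ with $0\leq a,b\leq2n$. These products and $\mm$ depend on $z_3$ only through $z_3^M$, whence (ii).

If $p\in\mm\mathcal P$, only terms with $a+b=2n$ occur. So the kernel of the map in (iii) has dimension at most $2n+1$, and its rank is at least
\[
(2n+1)(2nM+1)-(2n+1)=2M\cdot n(2n+1).
\]
This is the dimension of the space of jets.
\end{proof}

\subsection{Multivalent maps of the half-plane}
In the next lemma, $u\mapsto A_0u+Y(u)$ has $L$ branches passing very near $0$. A perturbation $Q(K)$ is hyperbolically small off a set $V$, and on $V$ it pulls the branches apart.

\begin{lemma}\label{lem:block}
There is $L_0$ such that, for all integers $L\geq L_0$ and $1\leq A_0\leq L$, the following objects exist: rational functions $Y:\overline\HH\to\CC$ and $K:\overline\HH\to\CC^2$ vanishing at infinity, with $|Y|\leq1$ and $|K|\leq1/L$; numbers $\delta,d$ with $0<L\delta\leq d\leq1$; and compact sets $V,W\subseteq[-d,d]$. They have the following properties.
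\begin{enumerate}[(a)]
\item If $Q\in\mathcal F$ and $\|Q\|\leq L$, then $|\Im Q(K)|\leq\frac12\Im Y$ on $\RR$. Moreover, $L|K|^{2n}\leq\Im Y$ on $\RR\setminus V$.
\item If $1/L\leq\|Q\|\leq L$, $0\leq A\leq L$, $a\in\CC$ and $\ell>0$, then
\[
\big|\{u\in V:\ |Au+Y(u)+Q(K(u))-a|<\ell\}\big|\leq(4n+8)\ell/L.
\]
\item $|W|=\delta/(2A_0)$, and on $W$ one has $|A_0u+Y(u)|\leq\delta$ and $\Im Y\leq\delta^2/(Ld)$.
\item If $1/L\leq\|Q\|\leq L$, then $|Q(K)|\geq L\delta$ on $W$, outside a set of measure at most $2n|W|/L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Properties (a)--(d) are preserved when $Y,K$ are replaced by $\veps Y(u/\veps)$ and $\veps^{1/(2n)}K(u/\veps)$, and $\delta,d,V,W$ are multiplied by $\veps$. So we may ignore the bounds on $|Y|$ and $|K|$.

Take $d=1/L$ and distinct points $x_1,\dots,x_L\in(-d,d)$ with sum zero. Define $\Theta$ by
\[
\frac1{\Theta(u)}=\frac1{2L}\sum_{j=1}^L\frac1{u-x_j}+\frac12\Big(u-\frac1{u+i}\Big)^{-1}.
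\]
The last term has negative imaginary part on $\overline\HH$, equal to $-\frac12(u^4-u^2+1)^{-1}$ on $\RR$. Hence $\Theta$ has no pole in $\overline\HH$, and $0\leq\Im\Theta\leq|\Theta|^2$ on $\RR$. Also $\Theta(x_j)=0$, $\Theta'(x_j)=2L$, and $\Theta(u)=u+O(1/u)$ at infinity. Next let
\[
P(y)=\frac1\pi\int_\RR\frac{x^4}{(1+x^2)^4}\,\frac{dx}{x-y}\quad(y\in\HH),\qquad g(y)=\Big(1-\frac{y^4}{(y+i)^4}\Big)^4.
\]
Both functions are rational, with their only pole at $-i$. We have $P(0)=P(\infty)=0$ and $\Im P(y)=y^4(1+y^2)^{-4}$ on $\RR$. We also have $g=1+O(y^4)$ at $0$ and $g=O(y^{-4})$ at infinity. So there is $C_0$ such that $|\Im g^{2n}|\leq C_0\Im P$ on $\RR$, and $|g^{2n}|\leq C_0\Im P$ for real $|y|\geq1$.

Put $\veps_0=1/(2C_0L)$, and take pairwise nonproportional unit vectors $e_1,\dots,e_L\in\RR^2$. For small $r>0$, put $r_j=r/\log^j(1/r)$, $y_j=(u-x_j)/r_j$, and
\[
Y=A_0(\Theta-u)+\sum_jr_jP(y_j)-\frac{r^4}{u+i},\qquad K=\sum_j(\veps_0r_j)^{1/(2n)}g(y_j)\,e_j.
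\]
Let $\delta=r^{7/4}$. Let $V$ be the union of the intervals $V_j=\{|u-x_j|\leq r_j\}$, and $W$ that of the intervals $W_j=\{|u-x_j|\leq\delta/(4LA_0)\}$. We check (a)--(d) for small $r$. In this proof, the constants in $O$ may depend on $L$.

Suppose that $u$ is real, that $x_j$ is nearest to $u$, and that $\|Q\|\leq L$. Then
\begin{equation}\label{eq:QK}
Q(K)=\veps_0r_jQ(e_j)g^{2n}(y_j)+O\big(r^5/(1+u^2)\big),
\end{equation}
and $|K|^{2n}=\veps_0r_j|g(y_j)|^{2n}$ with the same error. As $\Im Y\geq r_j\Im P(y_j)+r^4/(1+u^2)$, we get (a).

Now let $1/L\leq\|Q\|\leq L$. The maximum of $|Q(e_j)|$ over any $2n+1$ indices is a norm on $\mathcal F$. So there is $c_L>0$ such that $|Q(e_j)|\geq c_L$ for all but at most $2n$ indices $j$. Call $j$ regular if this inequality holds. On $V_j$, and on its complex neighbourhood of radius $r_j/2$,
\begin{equation}\label{eq:branch}
Au+Y+Q(K)=(A-A_0)x_j+r_j\Gamma_j(y_j)+O(r^2),
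\end{equation}
where
\[
\Gamma_j(y)=\big(A+(2L-1)A_0\big)y+P(y)+\veps_0Q(e_j)g^{2n}(y).
\]
If $L_0$ is large, the real part of \eqref{eq:branch} thus has derivative at least $L$ on $V_j$. Moreover, $\Im\Gamma_j\geq\frac12\Im P>0$ on $\RR\setminus\{0\}$, and $\Gamma_j(0)=\veps_0Q(e_j)$. By compactness, $|\Gamma_j|\geq c'_L>0$ on $[-1,1]$ for regular $j$.

Each $V_j$ contributes at most $\min(2\ell/L,2r_j)$ to the set in (b). Those with $r_j\leq\ell/L$ contribute at most $4\ell/L$ in total. It suffices to show that at most $2n+2$ others meet the set. If not, three of them have indices $h<j<k$ with $h$ regular. Since $\ell<Lr_k$, formula \eqref{eq:branch} shows that $(A-A_0)x_j-a$ and $(A-A_0)x_k-a$ are both $O(r_j)$. Hence $A-A_0$ and $a$ are $O(r_j)$. Then \eqref{eq:branch} on $V_h$ gives $c'_Lr_h=O(r_j)$, which is false for small $r$. This proves (b).

On $W_j$ we have $|A_0\Theta|\leq(\frac12+o(1))\delta$ and $|r_jP(y_j)|\leq\|P'\|_\infty\delta/(4L)$, and the other terms of $A_0u+Y$ are $O(r^2)$. Also
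\[
\Im Y\leq A_0|\Theta|^2+\delta^4/r_j^3+O(r^4)\leq\delta^2.
\]
This gives (c). Finally, for regular $j$, \eqref{eq:QK} gives $|Q(K)|\geq\veps_0c_Lr_j/2\geq L\delta$ on $W_j$, which is (d).
\end{proof}

We now assemble these blocks. The compact sets
\[
\Sigma_L=(\overline X\setminus X)\cup\{Q\in\mathcal F:\ 1/L\leq\dist(Q,X)\leq L-1\}
\]
increase to $\mathcal F\setminus X$. For each pair $(L,A_0)$, take the objects of Lemma \ref{lem:block} and a finite $\delta$-net in $\Sigma_L$. List all triples formed by $L$, $A_0$ and a point of this net as $(L_k,A_k,Q_k)_{k\geq1}$, and index the corresponding objects by $k$. Then $L_k\to\infty$, and $\|Q-Q_k\|\leq L_k$ for $Q\in X$. For each compact $X_0\subseteq X$,
\begin{equation}\label{eq:away}
1/L_k\leq\|Q-Q_k\|\leq L_k\qquad\text{for all }Q\in X_0\text{ and all large }k.
\end{equation}

Choose positive numbers $b_k$ so large that $b_{k+1}\geq4b_k$, that $b_k\geq\exp(L_k/\delta_k)$, that $|Y_k'|+|K_k'|\leq b_k$ on $\overline\HH$, and that
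\[
|Y_k(\eta-b_k)|+L_k|K_k(\eta-b_k)|\leq2^{-k}(1+|\eta|)^{-1/2}
\]
for all complex $\eta$ outside the disc $|\eta-b_k|<b_k/2$. These discs are disjoint. The functions
\[
\mathcal K(\eta)=\sum_kK_k(\eta-b_k),\qquad\mathcal Y(\eta)=\sum_k\big(Y_k-Q_k(K_k)\big)(\eta-b_k)
\]
are meromorphic on $\CC$ and bounded on $\overline\HH$. Put $\mathcal Y_Q=\mathcal Y+Q(\mathcal K)$. For $Q$ in a bounded set, and $\eta=b_k+u\in\overline\HH$ in the $k$-th disc,
\begin{equation}\label{eq:zone}
\begin{aligned}
\mathcal K(\eta)&=K_k(u)+O(|\eta|^{-1/2}),\\
\mathcal Y_Q(\eta)&=Y_k(u)+(Q-Q_k)(K_k(u))+O(|\eta|^{-1/2}).
\end{aligned}
\end{equation}
Outside the discs, both functions are $O(|\eta|^{-1/2})$. For real $\eta$, let $v(\eta)=\Im Y_k(\eta-b_k)$ in the $k$-th disc and $v(\eta)=0$ elsewhere. By Lemma \ref{lem:block}(a),
\begin{equation}\label{eq:ImY}
\Im\mathcal Y_Q(\eta)\geq\tfrac12v(\eta)-O(|\eta|^{-1/2}),\qquad Q\in X,\ \eta\in\RR.
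\end{equation}

\subsection{The symbols}
In the variable $w$ we use the coordinates
\[
\zeta=\frac{2i}{\log2}\,\frac{1-w}{1+w},\qquad\eta=-\frac1\zeta.
\]
Both map $\DD$ onto $\HH$, and $\zeta=x+O(x^3)$ when $w=2^{ix}$. Let $\gamma=1/(4n)$. Near $\zeta=0$, define
\[
\kappa^0=\zeta^{1/n}\mathcal K(\eta),\qquad G^0=\big(1+i\zeta^2\mathcal Y(\eta)\big)B_0+\big(1-(-i\zeta)^\gamma\big)B_1.
\]
We extend these functions to the whole disc, with a prescribed behaviour near $w=-1$.

By Lemma \ref{lem:flat}(iii), the jet map has a linear right inverse $\mathcal E$, which we choose with $\mathcal E(1)=1$. For small $\zeta$, the element $G^0(\cdot+\kappa^0)$ of $\mathcal P$ is close to $B$, so it has no zero on $Z$. Its jets on $Z$ can therefore be written $e^{i\Lambda^0}$, and
\[
G^0(\cdot+\kappa^0)=\mathcal E(e^{i\Lambda^0})-U+q^0,\qquad q^0\in\mathcal P\cap\mathcal J.
\]
Apply Lemma \ref{lem:extend} to the two coordinates of $\kappa^0$, to the Taylor coefficients which make up $\Lambda^0$, and to the coordinates of $q^0$ in a basis. We get functions $\kappa,\Lambda,q$ of $w$, with coordinates in the disc algebra. They are holomorphic near $-1$ and vanish at $-1$. Moreover, $\kappa$ and $\Lambda$ are real on $\TT$ near $-1$. Set
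\begin{align*}
G(w,\theta)&=\big(\mathcal E(e^{i\Lambda(w)})-U+q(w)\big)(\theta-\kappa(w)),\\
G_Q(w,\theta)&=G(w,\theta)+i\tau(w)\,Q\circ\hh(\theta-\kappa(w)),
\end{align*}
where $\tau(w)=1-(1-w)^3/8$. Then $G_Q(w,\cdot)\in\mathcal P$. Near $w=1$, the differences $\kappa-\kappa^0$, $G-G^0$ and $\tau-1$ are $O(|\zeta|^3)$.

\begin{lemma}\label{lem:estimates}
Let $w\in\TT$, let $\theta$ be real, and let $Q\in X\cup\{0\}$. Uniformly in these data:
\begin{enumerate}[(i)]
\item for $w$ near $-1$, one has $1-|G_Q|^2\approx U(\theta-\kappa)$ and $|G_Q-G|\lesssim|1+w|\,U(\theta-\kappa)$;
\item for $(w,\theta)$ near $(1,0)$, one has $G_Q=B_0+i\zeta^2\mathcal Y_Q(\eta)+O(|\theta|^3+|\zeta|^{2+2\gamma})$;
\item given $\theta_0>0$, one has $|G_Q|\leq1-|\zeta|^{1/2}$ if $|\theta|\geq\theta_0$ and $\zeta$ is small enough.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $\Lambda$ and $\kappa$ are real, the trigonometric polynomial $1-|G_Q(w,\cdot+\kappa)|^2$ vanishes to order $2n$ on $Z$. As $w\to-1$, it tends to $2U-U^2$. On a finite-dimensional space of such polynomials, $\sup|\cdot|/U$ is a norm. This gives the first estimate. The second follows from $\tau(-1)=0$.

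(ii) We have $|\kappa|\lesssim|\zeta|^{1/n}$ and $Q(\kappa^0)=\zeta^2Q(\mathcal K)$, and
\[
Q\circ\hh(\theta-\kappa)=Q(\kappa)+O\big(|\theta|^{2n}+|\theta||\kappa|^{2n-1}+|\kappa|^{2n+2}\big).
\]
It remains to use $|\theta||\kappa|^{2n-1}\lesssim|\theta|^3+|\zeta|^{9/4}$ and $|\theta|^2\zeta^2\leq|\theta|^3+\zeta^6$.

(iii) With $P_Q=B+iQ\circ\hh$, we have $G_Q=P_Q-(-i\zeta)^\gamma B_1+O(|\zeta|^{4\gamma})$. Near the lines $\cos\beta=0$, the ratio $B_1/P_Q$ is close to $1$ and $|P_Q|\leq1$, so $|G_Q|\leq1-c|\zeta|^\gamma$. On the rest of $\{|\theta|\geq\theta_0\}$, $|P_Q|$ stays away from $1$ by \eqref{eq:Delta} and \eqref{eq:PQ}.
\end{proof}

By (ii) and \eqref{eq:ImY}, for $Q\in X$ and $(w,\theta)$ near $(1,0)$,
\begin{equation}\label{eq:logG}
\log|G_Q|\leq-c|\theta|^2-\tfrac12\zeta^2v(\eta)+C|\zeta|^{2+2\gamma}.
\end{equation}
So, for all real $\theta$, we have $\log|G_Q|\leq C|\zeta|^{2+2\gamma}$ for $w\in\TT$ near $1$, and $|G_Q|\leq1$ for $w\in\TT$ near $-1$. Hence there is a function $\varrho$ on $\TT$, invariant under conjugation and smooth off $1$, such that
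\begin{itemize}
\item $\varrho(w)=|\zeta|^{2+\gamma}$ near $w=1$;
\item $\varrho(-e^{i\vartheta})=e^{-1/|\vartheta|}$ near $\vartheta=0$;
\item $\varrho(w)>\max(0,\log|G_Q(w,\theta)|)$ for $w\neq\pm1$, real $\theta$ and $Q\in X$.
\end{itemize}
Let $D$ be the outer function with $|D|=e^{-\varrho}$ on $\TT$ and $D(0)>0$. Since $\varrho\in C^{2,\gamma}(\TT)$, we have $D\in C^2(\overline\DD)$. Also $D(1)=1$ and $D'(1)\geq0$. We finally define
\[
F_Q(w,z)=D(w)\,\mm(z)\,G_Q(w,\theta),\qquad Q\in X.
\]
This is a polynomial of weight $N$ in $z$. It belongs to $A(\DD^5)$, depends affinely on $Q$, and has modulus less than $1$ on $\Omega$. Let $\varphi_Q\in\mathcal G$ be the associated symbol of characteristic $c_0$. Along the flow $x\mapsto\chi_x$, the argument of $D\mm$ has derivative
\[
\nu=n\log15+nM\log77+D'(1)\log2>0
\]
at the times when $w=1$.

\section{Compact differences}\label{sec:upper}

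\begin{theorem}\label{thm:upper}
The map $Q\mapsto C_{\varphi_Q}$ is continuous on $X$, and $C_{\varphi_Q}-C_{\varphi_{Q'}}$ is compact for all $Q,Q'\in X$.
\end{theorem}
\begin{proof}
It suffices to check the hypotheses of Lemma \ref{lem:criterion} on a compact set $X_0\subseteq X$. Given $\veps$, we choose $\theta_0$ small and then $\zeta_0$ small. Let $\Gamma=\{|\zeta|\geq\zeta_0,\ |1+w|\geq\zeta_0\}$ and $E=E_1\cup E_2$, where
\begin{align*}
E_1&=\{0<|\zeta|<\zeta_0,\ |\theta|\geq\theta_0\},\\
E_2&=\Big\{0<|\zeta|<\zeta_0,\ |\theta|<\theta_0,\ \eta\in\bigcup_k(b_k+V_k)\Big\}.
\end{align*}
When $\zeta_0$ is small, only blocks with large $k$ meet $\{|\zeta|<\zeta_0\}$.

Near $w=-1$, inequality \eqref{eq:good} follows from Lemma \ref{lem:estimates}(i). If $|\zeta|<\zeta_0$ and $|\theta|<\theta_0$, then \eqref{eq:logG} and Lemma \ref{lem:estimates}(ii) give
\begin{align}
1-|F_Q|&\gtrsim|\theta|^2+\zeta^2v(\eta)+|\zeta|^{2+\gamma},\label{eq:height}\\
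|F_Q-F_{Q'}|&\lesssim|\theta|^3+\zeta^2|\mathcal K(\eta)|^{2n}+|\zeta|^{2+2\gamma}.\notag
\end{align}
Off $E_2$, Lemma \ref{lem:block}(a) gives $|\mathcal K|^{2n}\leq v/L_k+O(|\zeta|^{1/2})$ in the $k$-th disc, and $|\mathcal K|^{2n}=O(|\zeta|^{1/2})$ outside the discs. So \eqref{eq:good} holds on $\Omega\setminus(E\cup\Gamma)$.

It remains to show that $\mathcal M_{\Psi_Q}(E)\to0$ as $\zeta_0\to0$, uniformly on $X_0$. Fix $\chi\in\TT^5$ and put $\omega(x)=(ic_0x-1)/(ic_0x+1)\in\TT$. The times at which $|\zeta|<\zeta_0$ form intervals $I(x_0)$ of length at most $2\zeta_0$. Their centres $x_0$ run through an arithmetic progression of step $2\pi/\log2$. We claim that, uniformly in $\chi$, $x_0$, $Q$ and $y>0$,
\begin{equation}\label{eq:claim}
\big|\{x\in I(x_0):\ \chi_x\in E,\ |F_Q(\chi_x)-\omega(x)|<y\}\big|\leq o(1)\,y\qquad(\zeta_0\to0).
\end{equation}

Assume this, and suppose that $|\Psi_Q(\chi_x)-ic_0x|<\ell$. If $\ell\leq1$ or $|x|\geq2\ell$, then $|1+ic_0x|\leq2|1+\Psi_Q(\chi_x)|$, and hence $|F_Q(\chi_x)-\omega(x)|<4\ell/(1+x^2)$. Summing \eqref{eq:claim} over $x_0$, we find that these times contribute $o(1)\ell$. If $\ell>1$, the times $|x|<2\ell$ with $\chi_x\in E$ contribute $O(\zeta_0\ell)$. Thus $\mathcal M_{\Psi_Q}(E)=o(1)$.

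We now prove \eqref{eq:claim}. We may assume $y\leq\zeta_0^{1/2}$. On the set in question, $1-|F_Q|<y$. By Lemma \ref{lem:estimates}(iii), the part coming from $E_1$ has measure $O(y^2)=o(1)y$.

For $E_2$, write $D\mm/(|D|\omega)=e^{i\phi(x)}$ along $I(x_0)$, with $|\phi(x_0)|\leq\pi$. Then $\phi''=O(1)$ and
\[
A:=\phi'(x_0)=\nu+\frac{2c_0}{1+c_0^2x_0^2}\in[\nu,\nu+2c_0].
\]
At the times under consideration, \eqref{eq:height} gives $|\theta|^2+|\zeta|^{2+\gamma}\lesssim y$. Lemma \ref{lem:estimates}(ii) then gives $F_Q/\omega=\exp(i\phi+i\zeta^2\mathcal Y_Q+O(y))$, so that
\begin{equation}\label{eq:phase}
|\phi(x)+\zeta^2\mathcal Y_Q(\eta)|\lesssim y.
\end{equation}
Let $k$ be the smallest index for which $\eta\in b_k+V_k$ at one of these times.

Suppose first that a second index occurs. Two of the times are then at distance $\gtrsim1/b_k$, and \eqref{eq:phase} forces $y\gtrsim1/b_k$. The blocks of index at least $k$ occupy a total time $O(b_k^{-2})=o(1)y$.

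Suppose now that only $k$ occurs, and write $\eta=b_k+u$ with $u\in V_k$. Then $x-x_0=-b_k^{-1}+ub_k^{-2}+O(b_k^{-3})$ and $dx/du\approx b_k^{-2}$. Since $b_k^2y\gtrsim b_k^{-\gamma}$, formulas \eqref{eq:zone} and \eqref{eq:phase} give
\[
|Au+Y_k(u)+(Q-Q_k)(K_k(u))-a|\lesssim b_k^2y
\]
for some constant $a$. By \eqref{eq:away} and Lemma \ref{lem:block}(b), these times have measure $O(y/L_k)=o(1)y$.
\end{proof}

\section{Open and closed sets of composition operators}\label{sec:lower}

\subsection{Rigidity of the lowest homogeneous part}
For $g$ holomorphic on $\DD^5$, write $g=\sum_jg^{(j)}$, where $g^{(j)}(w,\cdot)$ is a polynomial of weight $j$.

\begin{definition}
Let $\mathcal U$ be the set of operators $C_\varphi$ of characteristic $c_0$ such that $F^{(j)}=0$ for $j<N$ and, for each $w\in\DD$, the polynomial $F^{(N)}(w,\cdot)-D(w)\mm G(w,\cdot)$ is flat on $Z+\kappa(w)$.
\end{definition}

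No regularity is assumed here, and $\varphi$ may involve all the primes. For $C_\varphi\in\mathcal U$ we write
\begin{equation}\label{eq:GG}
F^{(N)}=\mm\GG,\qquad\GG(w,\theta,\mu)=D(w)G(w,\theta)+H_w(\theta-\kappa(w),\mu),
\end{equation}
where $w\mapsto H_w\in\mathcal J$ is holomorphic. Cauchy's inequality on the discs $\lambda\mapsto\lambda\cdot z$ gives $|\GG|\leq1$ for $z\in\TT^4$. As $D$, $G$ and $\kappa$ are bounded, $H_w$ is bounded in the finite-dimensional space $\mathcal J$, uniformly in $w$ and $\varphi$. Each $C_{\varphi_Q}$ belongs to $\mathcal U$, with $H_w=iD(w)\tau(w)\,Q\circ\hh$.

\begin{theorem}\label{thm:rigid}
The set $\mathcal U$ is open and closed in $\CH$.
\end{theorem}
\begin{proof}
It is enough to find $\veps>0$ such that $C_{\tilde\varphi}\in\mathcal U$ whenever $\tilde\varphi$ has characteristic $c_0$ and $\|C_\varphi-C_{\tilde\varphi}\|\leq\veps$ for some $C_\varphi\in\mathcal U$. The constants below do not depend on $\varphi$.

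For small real $\vartheta\neq0$, put
\[
w_0=-e^{i\vartheta},\qquad\sigma=e^{-1/|\vartheta|},\qquad w=(1-\sigma)w_0,\qquad\rho=\sigma^{1/(2n)}.
\]
Fix $\theta_*\in Z$, and let $z\in\TT^4$ satisfy $|\theta-\theta_*-\kappa(w_0)|\leq\rho$. Recall that $\kappa(w_0)$ is real. We have $|D(w_0)|=e^{-\sigma}$, and $|G(w_0,\theta)|=1-O(\sigma)$ by Lemma \ref{lem:estimates}(i). The functions $D,G,\kappa$ are Lipschitz near $-1$, and flatness gives $H_w(\theta-\kappa(w),\mu)=O(\sigma)$. Hence $|\GG(w,\theta,\mu)|\geq1-O(\sigma)$.

Consider the points $\xi=(w,((1-\sigma)\lambda)\cdot z)$ with $\lambda\in\TT$. By Lemma \ref{lem:weak}, outside a set of $\lambda$ of measure $1/(24n)$, we have $F(\xi)=\lambda^N\mm(z)\GG+O(\sigma)$. Removing a second set of the same measure, we also have $|1-F(\xi)|\gtrsim1$. Then $\Re\Psi(\xi)\lesssim\sigma$. Let $\veps$ be given by Lemma \ref{lem:kernel}, and let
\[
g=p^{-\Psi}-p^{-\tilde\Psi},\qquad p\in\{2,3\}.
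\]
We get $|g(\xi)|\lesssim\sigma$ outside a set of $\lambda$ of measure $1/(12n)$, and $|g|\leq2$ everywhere. On the disc of half the radius, the Poisson kernel is at most $3$. So the subharmonicity of $\log|g|$ yields $|g(w,\lambda\cdot z)|\lesssim\sigma^{1-1/(4n)}$ for $|\lambda|\leq1/4$. Therefore
\[
|g^{(j)}(w,z)|\lesssim\rho^{2n-1/2},\qquad j\leq N.
\]

Fix $j\leq N$ and $\mu\in\TT$. The function $\theta\mapsto g^{(j)}(w,\mu e^{i\alpha},\mu,e^{i\beta},1)$ is a trigonometric polynomial with bounded coefficients. It is $O(\rho^{2n-1/2})$ on the real disc of radius $\rho$ centred at $\theta_*+\kappa(w_0)$. The same is then true of its Taylor polynomial of degree $2n-1$. So its derivatives of order less than $2n$ are $O(\rho^{1/2})$ at the centre, and hence also at $\theta_*+\kappa(w)$.

Each such derivative, evaluated at $\theta_*+\kappa(w)$, defines a bounded holomorphic function $a(w)$ on the whole of $\DD$. We have shown that
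\[
\log\big|a\big(-(1-e^{-1/|\vartheta|})e^{i\vartheta}\big)\big|\leq C-\frac1{4n|\vartheta|}.
\]
These points, together with $-1$, form a $C^\infty$ arc. This arc is part of the boundary of a smooth Jordan domain in $\DD$, on which harmonic measure is comparable to arc length. Since $1/|\vartheta|$ is not integrable, $a$ vanishes identically.

Thus $g^{(j)}(w,\cdot)$ is flat on $Z+\kappa(w)$ for all $w\in\DD$ and $j\leq N$. By Lemma \ref{lem:flat}(i), $g^{(j)}=0$ for $j<N$. The case $j=0$, for both $p=2$ and $p=3$, gives $\tilde\Psi(w,0)=\Psi(w,0)=1$. That is, $\tilde F(w,0)=0$. Now $F\mapsto2^{-(1+F)/(1-F)}$ has nonzero derivative at $0$. So, near $z=0$, the difference $F-\tilde F$ is the product of $g$ (with $p=2$) and a holomorphic function. It therefore has no term of weight less than $N$, and its term of weight $N$ is a multiple of $g^{(N)}$. Hence $C_{\tilde\varphi}\in\mathcal U$.
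\end{proof}

\subsection{The retraction}
For $C_\varphi\in\mathcal U$, let $\mathcal L_w$ be the term of degree $2n$ in the Taylor expansion of $H_w(\cdot,1)$ at $0$. It is a form with complex coefficients, and for $\theta$ near $0$ and $\mu\in\TT$,
\begin{equation}\label{eq:lead}
H_w(\theta,\mu)=\mathcal L_w(\theta)+O\big(|\theta|^{2n}(|\theta|+|\mu-1|)\big).
\end{equation}

\begin{lemma}\label{lem:retraction}
Let $\gamma'=\gamma/(2n+1)$. There is a continuous map $\mathcal R:\mathcal U\to\mathcal F$ such that $\mathcal R(C_{\varphi_Q})=Q$ for $Q\in X$ and, uniformly on $\mathcal U$,
\[
\|\mathcal L_w-i\mathcal R(C_\varphi)\|\lesssim|1-w|^{\gamma'}\log\frac e{1-|w|},\qquad w\in\DD.
\]
\end{lemma}
\begin{proof}
We have $DG=B+O(|1-w|^\gamma)$ and $\kappa=O(|1-w|^\gamma)$. Let $\vartheta\in\RR^2$ be small. By \eqref{eq:calib}, \eqref{eq:lead} and Lemma \ref{lem:flat}(ii),
\[
\GG\big(w,(0,\pm\pi/2)+\vartheta,1\big)=\pm1+\mathcal L_w(\vartheta)+O\big(|\vartheta|^{2n+1}+|1-w|^\gamma\big).
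\]
Since $|\GG|\leq1$ for both signs, $|\Re\mathcal L_w(\vartheta)|\lesssim|\vartheta|^{2n+1}+|1-w|^\gamma$. Taking $|\vartheta|=|1-w|^{\gamma'}$, we find that each coefficient $a(w)$ of $\mathcal L_w$ satisfies $|\Re a(w)|\lesssim|1-w|^{\gamma'}$ on $\DD$. Hence
\[
|a'(w)|\lesssim\frac{|1-w|^{\gamma'}}{1-|w|}.
\]
So $a$ has a purely imaginary radial limit $a(1)$, and $a(r)-a(1)=O((1-r)^{\gamma'})$. A point $w$ near $1$ can be joined to $1-|1-w|$ by a path of hyperbolic length $O(\log(e/(1-|w|)))$ which stays within distance $O(|1-w|)$ of $1$. This proves the estimate, with $i\mathcal R(C_\varphi)=\lim_{r\to1}\mathcal L_r$. Clearly $\mathcal R(C_{\varphi_Q})=Q$.

By \eqref{eq:compress}, norm convergence in $\mathcal U$ implies locally uniform convergence of the functions $2^{-\Psi}$. Since $\Psi(0)=1$ on $\mathcal U$, the functions $\Psi$ converge as well. Thus each $\mathcal L_r$ is continuous on $\mathcal U$, and so is the uniform limit $i\mathcal R$.
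\end{proof}

\subsection{A lower bound at the forbidden parameters}

\begin{theorem}\label{thm:jump}
There is $c>0$ such that $\|C_\varphi-C_{\tilde\varphi}\|\geq c$ whenever $C_\varphi,C_{\tilde\varphi}\in\mathcal U$, $\mathcal R(C_\varphi)\in X$ and $\mathcal R(C_{\tilde\varphi})\notin X$.
\end{theorem}
\begin{proof}
Put $Q=\mathcal R(C_\varphi)$ and $\tilde Q=\mathcal R(C_{\tilde\varphi})$. Fix an integer $A_0\in(\nu,\nu+2c_0)$, and let $\phi_0\in(0,\pi)$ satisfy
\[
\nu+c_0(1-\cos\phi_0)=A_0.
\]
For every large $L$ we have $\tilde Q\in\Sigma_L$. So there is $k$ with $L_k=L$, $A_k=A_0$ and $\|\tilde Q-Q_k\|\leq\delta_k$. By \eqref{eq:away}, $1/L\leq\|Q-Q_k\|\leq L$. We drop the index $k$ from $Y,K,W,\delta,d,b$, and set
\[
R=b^{-2},\qquad\ell=R\delta,\qquad\rho=\delta/d,\qquad r=1-R^2.
\]
Call a quantity negligible if it is $O(R^{1+\epsilon})$ for some fixed $\epsilon>0$, with a constant that may depend on $\tilde Q$. Since $b\geq e^{L/\delta}$ and $\rho\geq\delta$, negligible quantities are $o(\ell\rho/L)$ as $L\to\infty$. All other constants below are independent of $\varphi$, $\tilde\varphi$ and $L$, once $L$ is large.

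\emph{Step 1: the lowest homogeneous part.}
For $u\in[-d,d]$, let $w(u)\in\TT$ be the point where $\eta=b+u$. Then $w(u)=w(0)2^{ix(u)}$, with $x(u)=Ru+O(R^{3/2})$ and $x'(u)\approx R$. For $z\in\TT^4$, define $z'$, $\xi$ and $\phi$ by
\[
(w(u),z')=(w(0),z)_{x(u)},\qquad\xi=(rw(u),r\cdot z'),\qquad e^{i\phi}=\mm(z)\frac{D(w(0))}{|D(w(0))|}.
\]
Assume that $|\theta(z)|\leq\ell$ and $|\mu(z)-1|\leq\ell$. Then $\theta(z')$ and $\mu(z')-1$ are $O(R)$. At the point $w=rw(u)$ we have
\[
\zeta^2=R+O(R^{3/2}),\qquad\eta=b+u+O(R),\qquad\kappa=O(R^{1/(2n)}).
\]
By \eqref{eq:lead} and Lemma \ref{lem:retraction}, $H_w(\theta(z')-\kappa,\mu(z'))$ equals $i\zeta^2Q(\mathcal K(\eta))$ up to a negligible error. Likewise, up to negligible errors, $G(w,\theta(z'))$ equals $1+i\zeta^2\mathcal Y(\eta)$ and $D(w)\mm(z')$ equals $\exp(i\phi+i\nu Ru)$. Recall that $D(w)=1+O(R^{1/2})$ and $|Y'|+|K'|\leq b$. Then \eqref{eq:zone} and \eqref{eq:GG} give, again up to a negligible error,
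\begin{equation}\label{eq:model}
F^{(N)}(w,z')=\exp\big(i\phi+iR(\nu u+y(u))\big),\qquad y=Y+(Q-Q_k)(K).
\end{equation}

\emph{Step 2: the whole symbol.}
Let
\[
S=\{z\in\TT^4:\ |\theta|\leq\ell,\ |\mu-1|\leq\ell,\ |\phi-\phi_0|\leq\rho\}.
\]
For $u\in W$, parts (a) and (c) of Lemma \ref{lem:block} give $R\,\Im y(u)\lesssim\ell\rho/L$. Hence $1-|F^{(N)}(w,z')|\lesssim\ell\rho/L$. Apply Lemma \ref{lem:weak} on each circle $\{\lambda\cdot z:\lambda\in\TT\}$ which meets $S$. It shows that $F(\xi)=F^{(N)}(w,z')+O(\ell)$, except on a set of $\lambda$ of measure $O(\rho/L)$. On the other hand, the set of $\lambda$ with $\lambda\cdot z\in S$ has measure $\rho/\pi$. So, outside a proportion $O(1/L)$ of $W\times S$, the value $F(\xi)$ is given by the right side of \eqref{eq:model} with an error $O(\ell)$.

At such points, the identity $(1+e^{i\phi})/(1-e^{i\phi})=i\cot(\phi/2)$ and Taylor's formula give
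\begin{multline*}
\Psi(\xi)-ic_0x(u)\\
=i\cot\frac\phi2-\frac{iR}{1-\cos\phi}\Big(\big(\nu+c_0(1-\cos\phi)\big)u+y(u)\Big)+O(\ell).
\end{multline*}
The coefficient of $u$ is $A_0+O(\rho)$. Moreover $\rho|u|\leq\delta$ and $|A_0u+Y(u)|\leq\delta$. Therefore
\begin{equation}\label{eq:position}
\Psi(\xi)-ic_0x(u)=i\cot\frac\phi2-\frac{iR\,(Q-Q_k)(K(u))}{1-\cos\phi}+O(\ell).
\end{equation}
The same argument applies to $\tilde\varphi$, with $\tilde Q$ in place of $Q$.

Let $e(z)\in\TT^5$ have coordinates $e_j(z)=(w(0),z)_j^{c_0}\,p_j^{-i\cot(\phi/2)}$. The map $e$ is Lipschitz on $S$, with a uniform constant. We have $|(\tilde Q-Q_k)(K)|\leq\delta$. By Lemma \ref{lem:block}(d), $|(Q-Q_k)(K)|\geq L\delta$ outside a proportion $2n/L$ of $W$. So \eqref{eq:position} shows that, for large $L$, on at least half of $W\times S$,
\begin{equation}\label{eq:separate}
|\tilde\Phi(\xi)-e(z)|\lesssim\ell\qquad\text{and}\qquad|\Phi_0(\xi)-e_0(z)|\gtrsim L\ell.
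\end{equation}

\emph{Step 3: a test function.}
The map $z\mapsto(e^{i\alpha},e^{i\beta},\mu,\mm)$ is a finite covering homomorphism of $\TT^4$, and $\ell\leq\rho$. So $S$ has measure $\approx\ell^3\rho$ and is a union of $O(\rho/\ell)$ sets of diameter at most $\ell$. For one of these sets, say $S'$, the pairs $(u,z)\in W\times S'$ satisfying \eqref{eq:separate} have measure $\gtrsim|W|\ell^4$. The corresponding points $(w(u),z')$ fill a subset of $\TT^5$ of measure $\gtrsim R|W|\ell^4\approx\ell^5$.

Pick $z_*\in S'$ and let
\[
f(y)=\prod_{j=0}^4\frac{\ell}{1-(1-\ell)\overline{e_j(z_*)}\,y_j},\qquad y\in\DD^5.
\]
Then $\|f\|^2\leq\ell^5$, and each factor is bounded by $1$. At the points $\xi$ just selected, $|f\circ\tilde\Phi|\gtrsim1$ and $|f\circ\Phi|\lesssim1/L$. These points lie on the torus of radii $(r,r^M,r^M,r,r)$. Integrating over this torus, we get $\|(C_\Phi-C_{\tilde\Phi})f\|^2\gtrsim\ell^5$ for large $L$. By \eqref{eq:compress}, $\|C_\varphi-C_{\tilde\varphi}\|\gtrsim1$.
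\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Identify $X$ with its copy in $\mathcal F$, and let
\[
\mathcal V=\{C_\varphi\in\mathcal U:\ \mathcal R(C_\varphi)\in X\}.
\]
By Theorem \ref{thm:jump}, $\mathcal V$ is at positive distance from $\mathcal U\setminus\mathcal V$. By Theorem \ref{thm:rigid}, it is therefore open and closed in $\CH$. Lemma \ref{lem:retraction} shows that $\mathcal R:\mathcal V\to X$ is continuous and that $\mathcal R(C_{\varphi_Q})=Q$. The continuity of $Q\mapsto C_{\varphi_Q}$ and the compactness of the differences are given by Theorem \ref{thm:upper}.
\end{proof}

\end{document}
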